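\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cc}{\mathrm{c.c.}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{Conservation laws and the diffractive limit of the Maxwell--Landau--Lifshitz system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent\textbf{Abstract} -- We give a short proof of Lu's theorem on highly oscillatory solutions of the one-dimensional Maxwell--Landau--Lifshitz system over times $O(1/\e)$. Three pointwise conservation laws determine the longitudinal fields and leave a cubic system in three complex unknowns. A single Gronwall argument then gives both error estimates, with no WKB cascade, resonance analysis or Fourier normal form. The proof covers the whole range $H^s$, $s>5/2$, of the original statement, with an approximate profile that retains the exact dispersion. For Lu's truncated WKB profile, the $O(\e)$ estimate holds if $s>7/2$ or the third-order dispersion vanishes, and we show that it fails otherwise.\par}

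\tableofcontents

\section{Introduction}

In an undamped ferromagnet, the electromagnetic field $(\mathbf E,\mathbf H)$ and the magnetization $\mathbf M$ are coupled by
\[
\p_t\mathbf E=\nabla\times\mathbf H,\qquad
\p_t(\mathbf H+\mathbf M)=-\nabla\times\mathbf E,\qquad
\p_t\mathbf M=-\mathbf M\times\mathbf H .
\]
Let $e_1=(1,0,0)$. Following Lu \cite{Lu}, we look for solutions $(0,e_1,e_1)+\e v(\e t,\e x_1)$. The perturbation $v(t,y)=(E,H,M)\in\R^9$ obeys
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_tE-e_1\times\p_yH=0,\\
&\p_t(H+M)+e_1\times\p_yE=0,\\
&\p_tM+\e^{-1}(e_1+\e M)\times(H-M)=0.
\end{aligned}\right.
\end{equation}
Subtracting the third line from the second gives the form used in \cite{Lu},
\[
\p_tv+A(e_1)\p_yv+\e^{-1}L_0v=(0,\,M\times H,\,-M\times H),
\]
with $A(e_1)$ symmetric and $L_0$ skew-symmetric. The data are
\begin{equation}\label{data}
v(0,y)=V_{\rm in}(y,ky/\e),\qquad
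V_{\rm in}=a(y)e^{i\theta}+\cc+\e a_1(y,\theta)+\e^2a_2(y,\theta),
\end{equation}
where $\theta\in\T=\R/2\pi\mathbb Z$ and $a_1,a_2$ are real. We represent $v$ by a profile:
\begin{equation}\label{trace}
v(t,y)=V\big(t,y,(ky-\omega t)/\e\big).
\end{equation}
The \emph{profile system} is \eqref{sys} with $\p_t$ and $\p_y$ replaced by
\[
\p_t^\e=\p_t-\frac\omega\e\p_\theta,\qquad \p_y^\e=\p_y+\frac k\e\p_\theta .
\]
We keep the letters $E,H,M$ for the components of $V$.

The problem is to describe $v$ up to the diffractive time $O(1/\e)$. The obstacle is that the nonlinearity has size $O(1)$, so that energy estimates alone reach only times $O(1)$.

\subsection{Context}

\subsubsection{Normal forms}

Leblond \cite{Le} formally derived a Davey--Stewartson model for these waves. T.~Colin and Lannes \cite{CL} justified such models up to times $O(|\ln\e|)$. Joly, M\'etivier and Rauch \cite{JMR} showed how to remove strongly transparent quadratic terms by a normal form, and T.~Colin \cite{C} reached times $O(1/\e)$ for systems with that structure. See \cite{LMS} for a recent account of the normal form approach.

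The theorem considered here is due to Lu \cite{Lu}. His proof solves a three-scale WKB cascade, verifies strong transparency on the eigenprojectors of the $9\times9$ symbol, and transforms both the exact and the approximate solution by a bilinear Fourier multiplier.

\subsubsection{Conservation laws and cubic systems}

We use instead three facts that can be read off \eqref{sys}: the quantities $E_1$, $H_1+M_1$ and $|e_1+\e M|$ do not depend on time. They force the components along $e_1$ to stay $O(\e)$, and every nonlinear term in the other six equations contains such a component. What is left is a cubic system with a nonlinearity of size $\e$. It is invariant under rotations about $e_1$, so a circularly polarized wave generates no harmonics.

The ingredients have precedents. Conservation of $|\mathbf M|$ is classical and underlies the Cauchy theory \cite{JMR2}. The way we use it parallels the explicit quadratic change of unknown for the Maxwell--Bloch equations in \cite{JMR}. Complex transverse coordinates are customary for the Landau--Lifshitz equation; see for instance \cite{dLG}. That Gronwall's lemma suffices for cubic systems is the observation of Kirrmann, Schneider and Mielke \cite{KSM}. Envelope equations with the exact dispersion relation, and their comparison with the Schr\"odinger equation, are found in \cite{CGL,MCL}. No result of these papers, or of \cite{Lu}, is used in the proofs.

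\subsection{Description of the results}

Fix $s>5/2$. Let $X=H^1(\T_\theta,H^{s-2}(\R_y))$, with Hilbert norm $\|\cdot\|$. It is an algebra and embeds in $L^\infty$. As in \cite{Lu}, we suppose that $\omega\ne0$, that $-i\omega+ikA(e_1)+L_0$ is singular, and that $a$ takes values in its kernel. Explicitly (see Section 2.1), for some $\delta=\pm1$ the number $\omega$ is a root of
\begin{equation}\label{disp}
\lambda^2(\lambda+2\delta)=\xi^2(\lambda+\delta)
\end{equation}
at $\xi=k$, and
\[
a=a_0W_0,\qquad W_0=\Big(-\frac{i\delta k}{\omega}\Omega_0,\ \Omega_0,\ -\gamma\Omega_0\Big),\qquad
\Omega_0=(0,i\delta,1),\qquad \gamma=1-\frac{k^2}{\omega^2}.
\]
We assume $a_0\in H^s$ and $a_1,a_2\in X$; this asks one derivative less of $a_1$ than \cite{Lu}.

Let $\Pi_s={\rm diag}(1,0,0,1,0,0,1,0,0)$ and $\Pi_0={\rm Id}-\Pi_s$ be the longitudinal and transverse projectors, and let $W_s=(0,e_1,-e_1)$. The data are \emph{prepared} if
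\begin{equation}\label{prep}
\Pi_sa_1=2\gamma^2|a_0|^2W_s .
\end{equation}
Write $\lambda(\xi)$ for the branch of \eqref{disp} with $\lambda(k)=\omega$, and put $\rho=\lambda'(k)$. The limiting envelope is $g_0(t,y)=G_0(\e t,y-\rho t)$, where
\begin{equation}\label{nls}
\p_\tau G_0-\frac i2\lambda''(k)\p_y^2G_0=i\nu|G_0|^2G_0,\qquad G_0(0)=a_0,\qquad
\nu=-\frac{2\delta\gamma^2(1-\gamma^2)}{2-\gamma+\gamma^2}.
\end{equation}
The truncated WKB profile of \cite{Lu} has the form
\begin{equation}\label{Vw}
V^w=\big(g_0W_0+\e\,\p_yg_0W_1+\e^2\p_y^2g_0W_2\big)e^{i\theta}+\cc+2\e\gamma^2|g_0|^2W_s ,
\end{equation}
with fixed vectors $W_1,W_2\in\Pi_0\C^9$ whose values play no role here.\footnote{Two constants are misprinted in the arXiv version of \cite{Lu}. The coefficient of the mean term in \eqref{Vw} and \eqref{prep} appears there multiplied by $\omega$, and the cubic coefficient in \eqref{nls} multiplied by $\omega(2-\gamma+\gamma^2)$. The values given here are derived in Sections 2 and 3.}

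The positive constants $C$, $T^*\le1$ and $\e_0<1$ depend only on $s,\omega,k,W_1,W_2$ and a bound for $\|a_0\|_{H^s}+\|a_1\|+\|a_2\|$. We decrease $T^*$ and $\e_0$ finitely many times. The symbol $O(\cdot)$ refers to the norm of $X$, uniformly for $0<\e<\e_0$ and $0\le t\le T^*/\e$. We write $D=-i\p$.

\begin{prop}[Approximate profile]\label{app}
The profile $V^a$ defined by \eqref{Va} is bounded in $C([0,T^*/\e],X)$ and solves the profile system up to a remainder $O(\e^2)$. Its leading term is given by the cubic Schr\"odinger equation \eqref{nls}:
\[
V^a=g_0W_0e^{i\theta}+\cc+O(\e^{2/3}).
\]
Moreover $V^a(0)=V_{\rm in}+O(\e)$, and $\Pi_s(V^a(0)-V_{\rm in})=O(\e^2)$ if and only if \eqref{prep} holds.
\end{prop}

Let $v^a$ and $v^w$ be obtained from $V^a$ and $V^w$ by \eqref{trace}, and let $|\cdot|_T$ be the norm of $L^\infty([0,T/\e]\times\R)$.

\begin{theo}\label{main}
Let $s>5/2$. There are $T^*,\e_0,C$ such that, for $0<T\le T^*$ and $0<\e<\e_0$:

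\smallskip
{\rm\textbf{i.}} Problem \eqref{sys}--\eqref{data} has exactly one solution $v$ on $[0,T/\e]$ of the form \eqref{trace} with $V\in L^\infty([0,T/\e],X)$.

\smallskip
{\rm\textbf{ii.}} This solution satisfies
\begin{equation}\label{est1}
|\Pi_0(v-v^a)|_T\le C(\e+T),\qquad |\Pi_s(v-v^a)|_T\le C\e .
\end{equation}

{\rm\textbf{iii.}} For prepared data,
\begin{equation}\label{est2}
|\Pi_0(v-v^a)|_T\le C\e,\qquad |\Pi_s(v-v^a)|_T\le C\e^2 .
\end{equation}

{\rm\textbf{iv.}} Statement {\rm ii} also holds with $v^w$ in place of $v^a$. So does statement {\rm iii}, provided that $s>7/2$ or $\lambda'''(k)=0$.
\end{theo}

Statements i--iii are the conclusions of the main theorem of \cite{Lu}, in the same range of $s$. The profiles $V^a$ and $V^w$ have the same leading term but different correctors, and statement iv transfers the estimates to Lu's own profile. The proviso in iv is absent from \cite{Lu}. It cannot be removed, because \eqref{est2} is false for $v^w$ in every case that it excludes:

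\begin{prop}\label{sharp}
Suppose $\lambda'''(k)\ne0$. There is $a_0\in H^{7/2}$ such that, for the prepared data $a_1=2\gamma^2|a_0|^2W_s$, $a_2=0$, and for every $0<T\le T^*$,
\[
\e^{-1}|\Pi_0(v-v^w)|_T\longrightarrow\infty\qquad\text{as }\e\to0 .
\]
\end{prop}

For example, if $\delta=\omega=1$ and $k^2=3/2$, differentiating \eqref{disp} gives $\rho=8k/11$ and $\lambda'''(k)=-1224\rho/11^4\neq0$. The discrepancy comes from the formula for the remainder in \cite[Section 2.2]{Lu}. It omits the derivatives of the correctors, which involve at least three derivatives of $g_0$.

Section 2 constructs $V^a$, Section 3 proves existence, and Section 4.1 completes the proof of Theorem \ref{main}. Section 4.2 proves Proposition \ref{sharp} and is not needed for the theorem.

\section{Complex unknowns and approximate profile}

\subsection{The transverse system}

For $u\in\R^3$ put $u_\perp=\frac12(u_3-i\delta u_2)$. Then $(u\times u')_\perp=i\delta(u_1u'_\perp-u'_1u_\perp)$. We encode $\Pi_0V$ by the \emph{transverse unknown}
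\[
Z=(i\delta E_\perp,H_\perp,M_\perp)\in\C^3 .
\]
We have $|\Pi_0V|=2|Z|$ and $\|\Pi_0V\|=2\|Z\|$. For $f\in\C$, the vector $fW_0+\cc$ corresponds to $fr_0$, where $r_0=(k/\omega,1,-\gamma)$. The six transverse equations of the profile system become
\begin{equation}\label{Z}
\cL Z=i\delta(M_1Z_2-H_1Z_3)\,q,
\end{equation}
where
\[
\cL=\p_t^\e+\frac i\e\Lambda(\e D_y+kD_\theta),\qquad
\Lambda(\xi)=\begin{pmatrix}0&\xi&0\\ \xi&-\delta&\delta\\0&\delta&-\delta\end{pmatrix},\qquad
q=\begin{pmatrix}0\\1\\-1\end{pmatrix}.
\]
Since $\Lambda$ is real symmetric, Duhamel's formula gives
\begin{equation}\label{energy}
\|U(t)\|\le\|U(0)\|+\int_0^t\|\cL U(t')\|\,dt' .
\end{equation}
We shall see in Section 3 that $\Pi_sV$ is close to $2\e|Z_3|^2W_s$ for prepared data. If the two are equal, the right side of \eqref{Z} is $\e F(Z)$, with
\[
F(Z)=-2i\delta|Z_3|^2(Z_2+Z_3)\,q .
\]
This cubic map is Lipschitz on bounded subsets of $X$.

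The characteristic equation of $\Lambda(\xi)$ is \eqref{disp}. An eigenvector with eigenvalue $\mu\neq0$ is a multiple of $(\xi/\mu,1,\xi^2/\mu^2-1)$, by the first row and the sum of the other two. Thus nonzero eigenvalues are simple, and $\ker(\Lambda(k)-\omega)=\C r_0$. This also explains the form of the hypotheses in Section 1.2. Indeed, over $\C$ the matrix $kA(e_1)+L_0/i$ splits into a zero block and the two blocks $\Lambda(k)$ with $\delta=\pm1$, and no $\omega\ne0$ solves \eqref{disp} for both signs.

Order the eigenvalues of $\Lambda(\xi)$, and let $\lambda(\xi)$, $\xi\in\R$, be the one that equals $\omega$ at $\xi=k$. By the min-max principle it is $1$-Lipschitz. Let $r(\xi)$ be the orthogonal projection of $r_0$ on its eigenspace. Both $\lambda$ and $r$ are smooth where this eigenvalue is simple, in particular near $k$ and for $\xi\ne0$. As $r$ is bounded, we have for all $\xi$
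\begin{equation}\label{eig}
\Lambda(\xi)r(\xi)=\lambda(\xi)r(\xi),\qquad |\lambda(\xi)-\omega|\le|\xi-k|,\qquad |r(\xi)-r_0|\le C|\xi-k| .
\end{equation}

\subsection{The envelope}

Set $\cN(G)=i\nu|G|^2G$ and
\[
P_\e(\xi)=\e^{-2}\big(\lambda(k+\e\xi)-\omega-\e\rho\xi\big),\qquad P_0(\xi)=\tfrac12\lambda''(k)\xi^2 .
\]
For $\e\ge0$ consider the scalar equation
\begin{equation}\label{G}
\p_\tau G_\e+iP_\e(D_y)G_\e=\cN(G_\e),\qquad G_\e(0)=a_0 ,
\end{equation}
which is \eqref{nls} when $\e=0$. The group $S_\e(\tau)=e^{-i\tau P_\e(D_y)}$ is unitary on the algebra $H^s$. Picard iteration therefore gives solutions bounded in $C([0,T^*],H^s)$, with $T^*$ and the bound independent of $\e$.

\begin{lem}\label{env}
For $0\le\tau\le T^*$ we have $\|(G_\e-G_0)(\tau)\|_{H^{s-2}}\le C\min(\tau,\e^{2/3})$. If $s>7/2$ or $\lambda'''(k)=0$, then also $\|(G_\e-G_0)(\tau)\|_{L^\infty}\le C\e$.
\end{lem}

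\begin{proof}
Taylor's formula for small $|\e\xi|$, and \eqref{eig} otherwise, give
\begin{equation}\label{P}
|P_\e(\xi)|\le C\xi^2,\qquad |P_\e(\xi)-P_0(\xi)|\le C\e|\xi|^3 .
\end{equation}
By the first bound, $\p_\tau G_\e$ and $\p_\tau G_0$ are bounded in $H^{s-2}$. This gives the estimate $C\tau$.

Next suppose that $1/2<\sigma\le s$ and that $S_\e(\tau)-S_0(\tau):H^s\to H^\sigma$ has norm at most $\eta$ for $0\le\tau\le1$. Write
\begin{align*}
(G_\e-G_0)(\tau)={}&(S_\e-S_0)(\tau)a_0+\int_0^\tau(S_\e-S_0)(\tau-\tau')\,\cN(G_0)\,d\tau'\\
&+\int_0^\tau S_\e(\tau-\tau')\big(\cN(G_\e)-\cN(G_0)\big)\,d\tau' .
\end{align*}
Gronwall's lemma in the algebra $H^\sigma$ gives $\|G_\e-G_0\|_{H^\sigma}\le C\eta$. By \eqref{P}, the symbol of $S_\e-S_0$ is bounded by $C\min(1,\e|\xi|^3)$. We may thus take $(\sigma,\eta)=(s-2,C\e^{2/3})$, and $(\sigma,\eta)=(s-3,C\e)$ if $s>7/2$. If $\lambda'''(k)=0$, one more order in Taylor's formula bounds the symbol by $C\min(1,\e^2\xi^4)\le C\e\xi^2$, and we take $(\sigma,\eta)=(s-2,C\e)$.
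\end{proof}

\subsection{The approximate profile and its remainder}

Let $g(t,y)=G_\e(\e t,y-\rho t)$ and $c=|g|^2g$. Then
\begin{equation}\label{g}
\p_tg+\frac i\e\big(\lambda(k+\e D_y)-\omega\big)g=i\e\nu c .
\end{equation}
By \eqref{eig}, the functions $g$, $c$ and their first derivatives in $t$ and $y$ are $O(1)$.

The range of $\Lambda(k)-\omega$ is the orthogonal complement of $r_0$. Since $q\cdot r_0=1+\gamma$ and $|r_0|^2=2-\gamma+\gamma^2$, the constant $\nu$ of \eqref{nls} is exactly the one for which
\[
-2\delta\gamma^2(1-\gamma)\,q=\nu r_0+(\Lambda(k)-\omega)w
\]
has a solution $w\in\R^3$. Fix such a $w$. Then
\begin{equation}\label{split}
F(gr_0e^{i\theta})=ic\,\big(\nu r_0+(\Lambda(k)-\omega)w\big)e^{i\theta}.
\end{equation}
Define the real profile $V^a$ by its transverse unknown and its longitudinal part:
\begin{equation}\label{Va}
Z^a=\big(r(k+\e D_y)g+\e^2cw\big)e^{i\theta},\qquad \Pi_sV^a=2\e|Z_3^a|^2W_s .
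\end{equation}

\begin{proof}[Proof of Proposition \ref{app}]
By \eqref{eig},
\begin{equation}\label{lead}
Z^a=gr_0e^{i\theta}+O(\e),\qquad \Pi_sV^a=2\e\gamma^2|g|^2W_s+O(\e^2).
\end{equation}
With $g(0)=a_0$ and Lemma \ref{env}, this proves every claim except the bound on the remainder.

On the mode $e^{i\theta}$, the operator $\cL$ acts as $\p_t+\frac i\e(\Lambda(k+\e D_y)-\omega)$. Let $\Lambda'$ be the constant matrix $d\Lambda/d\xi$. From \eqref{eig}, \eqref{g} and \eqref{split} we get
\begin{equation}\label{res}
\begin{aligned}
\cL Z^a&=\Big(i\e\nu\,r(k+\e D_y)c+i\e c\,(\Lambda(k)-\omega)w+\e^2(\p_t+\Lambda'\p_y)(cw)\Big)e^{i\theta}\\
&=\e F(gr_0e^{i\theta})+O(\e^2)=\e F(Z^a)+O(\e^2).
\end{aligned}
\end{equation}
So the transverse equations hold up to $O(\e^2)$. The equations for $E_1$ and $H_1+M_1$ hold exactly, since both quantities vanish. Finally, let $R$ be the remainder in the third line of the profile system. Its scalar product with $e_1+\e M^a$ is
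\[
R_1+\e M^a\cdot R=\p_t^\e\Big(M_1^a+\frac\e2|M^a|^2\Big)=\frac\e2\,\p_t(M_1^a)^2=O(\e^3),
\]
because $M_1^a=-2\e|Z_3^a|^2$ is independent of $\theta$. As $R_2,R_3=O(\e^2)$, it follows that $R_1=O(\e^3)$ for small $\e_0$.
\end{proof}

\section{Conservation laws and long time existence}

The linear part of the profile system generates a unitary group on the algebra $X$. Hence there is a maximal solution $V\in C([0,t_\e),X)$ with $V(0)=V_{\rm in}$, and $\|V\|$ is unbounded if $t_\e<\infty$.

\begin{lem}\label{cons}
Put $\alpha=\e$ for prepared data and $\alpha=1$ otherwise. On $[0,t_\e)$,
\[
\big\|\Pi_sV-2\e|Z_3|^2W_s\big\|\le C\e\big(\alpha+\|M_1\|^2\big).
\]
\end{lem}

\begin{proof}
Consider
\[
n=\Big(E_1,\ H_1+M_1,\ M_1+\frac\e2|M|^2\Big).
\]
Take the scalar product of the first two lines of the profile system with $e_1$, and of the third with $e_1+\e M$. This gives $\p_t^\e n=0$. The product rule is legitimate because $t\mapsto M(t,y,\theta-\omega t/\e)$ is $C^1$ with values in $X$, by the third line. Thus $n(t)$ is a translate of $n(0)$ in $\theta$, and has the same norm.

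At $t=0$ we have $|M|^2=4\gamma^2|a_0|^2+O(\e)$. Writing $a_1^{(j)}$ for the components of $a_1$, we find
\[
n(0)=\e\big(a_1^{(1)},\ a_1^{(4)}+a_1^{(7)},\ a_1^{(7)}+2\gamma^2|a_0|^2\big)+O(\e^2).
\]
The first term vanishes precisely under \eqref{prep}. So $\|n(t)\|\le C\e\alpha$ in both cases. Since $|M|^2=M_1^2+4|Z_3|^2$, the three components to be estimated are
\[
E_1=n_1,\qquad H_1-2\e|Z_3|^2=n_2-n_3+\frac\e2M_1^2,\qquad M_1+2\e|Z_3|^2=n_3-\frac\e2M_1^2,
\]
and the lemma follows.
\end{proof}

\begin{prop}\label{exist}
If $T^*$ and $\e_0$ are small enough, then $t_\e>T^*/\e$, $V=O(1)$, and
\begin{equation}\label{cubic}
\Pi_sV=2\e|Z_3|^2W_s+O(\e\alpha),\qquad \cL Z=\e F(Z)+O(\e\alpha).
\end{equation}
\end{prop}

\begin{proof}
Choose $K$ with $\|V_{\rm in}\|\le K-1$ for all $\e<1$. As long as $\|V\|\le K$, Lemma \ref{cons} gives $\|\Pi_sV\|\le C_K\e$, and then \eqref{Z} gives $\|\cL Z\|\le C_K\e$. By \eqref{energy}, after enlarging $C_K$,
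\[
\|V(t)\|\le K-1+C_K(\e+\e t).
\]
If $C_K(\e_0+T^*)<1$, the norm cannot reach $K$ for $t\le T^*/\e$. This proves the first two claims, and shows that $M_1=O(\e)$. Lemma \ref{cons} now gives the first identity in \eqref{cubic}. Substituting it in \eqref{Z} gives the second.
\end{proof}

\section{Error estimates}

\subsection{Proof of Theorem \ref{main}}

\emph{Statement} i. Any $U=\sum_pU_p(y)e^{ip\theta}\in X$ satisfies $\sum_p\|U_p\|_{L^2\cap L^\infty}\le C\|U\|$. The substitution \eqref{trace} can therefore be made mode by mode, and it turns the profile of Proposition \ref{exist} into a solution of \eqref{sys}--\eqref{data}. By the same inequality, every solution of the stated form is bounded in $L^2\cap L^\infty$. The $L^2$ energy estimate for a difference and Gronwall's lemma then give uniqueness.

\medskip\noindent
\emph{Statements} ii \emph{and} iii. Subtract \eqref{res} from the second identity in \eqref{cubic}, and apply \eqref{energy}. Since $(Z-Z^a)(0)=O(\e)$ and $\e\le\alpha$, for $t\le T/\e$ we obtain
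\[
\|(Z-Z^a)(t)\|\le C(\e+\alpha T)+C\e\int_0^t\|(Z-Z^a)(t')\|\,dt' .
\]
By Gronwall's lemma,
\[
\|\Pi_0(V-V^a)\|=2\|Z-Z^a\|\le C(\e+\alpha T).
\]
Comparing the longitudinal parts in \eqref{Va} and \eqref{cubic} then gives
\[
\|\Pi_s(V-V^a)\|\le C\e\big(\|Z-Z^a\|+\alpha\big)\le C\e\alpha .
\]
As $X\subset L^\infty$, these two bounds yield \eqref{est1} because $\alpha\le1$, and \eqref{est2} when $\alpha=\e$.

\medskip\noindent
\emph{Statement} iv. By \eqref{Vw} and \eqref{lead}, we have pointwise
\begin{equation}\label{compare}
\Big|\,|\Pi_0(v^a-v^w)|-2|r_0|\,|g-g_0|\,\Big|\le C\e,\qquad
|\Pi_s(v^a-v^w)|\le C\e\big(|g-g_0|+\e\big).
\end{equation}
Lemma \ref{env} gives $|g-g_0|_T\le CT$ in all cases, and $|g-g_0|_T\le C\e$ if $s>7/2$ or $\lambda'''(k)=0$. The triangle inequality concludes the proof. \qed

\begin{remark}
For prepared data and any $s>5/2$, the same argument gives $|\Pi_0(v-v^w)|_T\le C\e^{2/3}$ and $|\Pi_s(v-v^w)|_T\le C\e^{5/3}$. The truncated WKB approximation thus converges over diffractive times in the whole range of \cite{Lu}. Only its rate is affected by Proposition \ref{sharp}.
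\end{remark}

\subsection{Proof of Proposition \ref{sharp}}

Take $s=7/2$ and $a_0$ in the open unit ball $\mathcal B$ of $H^{7/2}$, so that one $T^*$ serves for all the data considered. Suppose that, for some $0<T\le T^*$, the quantity $\e^{-1}|\Pi_0(v-v^w)|_T$ is bounded along a sequence $\e\to0$. We first show that
\begin{equation}\label{W3}
\p_y^3G_0(\tau)\in L^\infty(\R)\qquad\text{for all }0<\tau\le T .
\end{equation}

By \eqref{est2} and \eqref{compare}, $h_\e=(G_\e-G_0)/\e$ is bounded in $L^\infty([0,T]\times\R)$ along this sequence. With $Q_\e=(P_\e-P_0)/\e$, it solves
\[
(\p_\tau+iP_0(D_y))h_\e=\e^{-1}\big(\cN(G_0+\e h_\e)-\cN(G_0)\big)-iQ_\e(D_y)G_\e,\qquad h_\e(0)=0 .
\]
The last term is bounded in $L^2$ by \eqref{P}. Gronwall's lemma then bounds $h_\e$ in $L^\infty([0,T],L^2)$; in particular $G_\e\to G_0$ in that space. Let $h\in L^\infty([0,T],L^2)\cap L^\infty([0,T]\times\R)$ be a weak-$*$ limit of a subsequence.

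Put $\kappa=\lambda'''(k)/6$. Then $Q_\e(\xi)\to\kappa\xi^3$, so by \eqref{P} and dominated convergence, $Q_\e(D_y)\varphi\to\kappa D_y^3\varphi$ in $L^2$ for every test function $\varphi$. Passing to the limit in the weak formulation gives
\[
(\p_\tau+iP_0(D_y))h=\cN'(G_0)h+\kappa\,\p_y^3G_0,\qquad h(0)=0,
\]
where $\cN'$ is the real-linear differential. Hence $\tilde h=h-\kappa\tau\p_y^3G_0$ vanishes at $\tau=0$ and solves
\[
(\p_\tau+iP_0(D_y))\tilde h=\cN'(G_0)\tilde h+\kappa\tau\big(\cN'(G_0)\p_y^3G_0-\p_y^3\cN(G_0)\big).
\]
The third derivatives cancel in the last bracket. It is a cubic expression in $G_0,\p_yG_0,\p_y^2G_0$ and their conjugates, and so belongs to $C([0,T],H^1)$. This linear equation is uniquely solvable both in $L^2$ and in $H^1$. Therefore $\tilde h\in C([0,T],H^1)$, and $\kappa\tau\p_y^3G_0=h-\tilde h$ is bounded on $[0,T]\times\R$. Since $\kappa\ne0$ and $\p_y^3G_0$ is continuous with values in $L^2$, we obtain \eqref{W3}.

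It remains to choose $a_0$ so that \eqref{W3} fails for every $T$. The sets
\[
Y_m=\{\varphi\in H^{7/2}:\ \|\varphi'''\|_{L^\infty}\le m\},\qquad m=1,2,\dots,
\]
are closed. They lie in a proper subspace, because $H^{1/2}(\R)\not\subset L^\infty(\R)$, and hence have empty interior. For $\tau\le T^*$ the map $a_0\mapsto G_0(\tau)$ is continuous and open from $\mathcal B$ to $H^{7/2}$, since \eqref{nls} is locally well posed in both directions of time. The preimage of each $Y_m$ is thus nowhere dense. By Baire's theorem, some $a_0\in\mathcal B$ satisfies $G_0(T^*/j)\notin Y_m$ for all integers $j,m\ge1$. For this $a_0$, property \eqref{W3} fails for every $T>0$. \qed

\end{document}
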